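\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{On the Role of Potential Theory in R\'{e}nyi Entropy Power Uncertainty Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The R\'{e}nyi entropy powers of position and momentum satisfy $N_\alpha(X)N_\beta(P)\geq\hbar^2/4$ when $1/\alpha+1/\beta=2$. We show that this is the simplest member of a much larger family of sharp uncertainty relations, and we determine that family. A quadrature angle and a R\'{e}nyi order are encoded as a point of the unit disc. A weighted sum of quadrature entropies, with orders in $[1/2,\infty]$ other than $1$, then corresponds to a pair of measures on the disc. We prove that the vacuum minimizes the sum in every dimension if and only if the logarithmic potential of one measure dominates that of the other. Two equal point masses give the known relation. Other choices give sharp relations with non-conjugate orders, and bounds on the momentum entropy that can be strictly stronger than the conjugate one. The restriction to orders at least $1/2$ is shown to be optimal.
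\end{abstract}

\maketitle

\section{Introduction}

The variance is a poor measure of uncertainty for distributions with several peaks or with heavy tails. This is one reason for the interest in information-theoretic uncertainty relations (ITURs). For position and momentum the sharp Shannon ITUR was conjectured by Hirschman~\cite{Hirschman} and proved by Beckner~\cite{Beckner} and by Bia{\l}ynicki-Birula and Mycielski~\cite{BBM}. Its R\'{e}nyi version~\cite{BB} was brought by Jizba, Dunningham and Joo~\cite{JDJ} (see also~\cite{JMHD}) into the entropy power form
\begin{equation}
N_\alpha(X)\,N_\beta(P)\ \geq\ \frac{\hbar^2}{4}\,,\qquad \frac1\alpha+\frac1\beta=2\,. \label{old}
\end{equation}
The bound does not depend on the orders, and the vacuum attains it.

Relation (\ref{old}) has since been extended to other pairs of quadratures~\cite{HVC,HC}. Its rotated version~\cite{DeNicola} has been tested by homodyne detection~\cite{Bellini}. These extensions keep the two orders conjugate. Zozor, Portesi and Vignat~\cite{ZPV} showed that no positive bound exists for $1/\alpha+1/\beta<2$. For $1/\alpha+1/\beta>2$ they obtained bounds from the monotonicity of the R\'{e}nyi entropy in its order, but the optimal constants were left open~\cite{ZPSD}. Relations for more than two quadratures have been studied for the Shannon entropy~\cite{KW,four}, where no question of matching orders arises.

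In this paper we allow any weighted collection of quadratures, each with its own R\'{e}nyi order, and ask when the vacuum minimizes the total entropy. For orders in $[1/2,\infty]\setminus\{1\}$ and relations valid in every dimension, Theorem~\ref{main} gives a necessary and sufficient condition. Behind it is a strengthening of (\ref{old}). Suitable logarithms of the two factors in (\ref{old}) are functions on the unit disc, and (\ref{old}) says that one lies below the other. We show that subharmonic functions fit between them. Every mean value inequality for subharmonic functions therefore becomes a sharp ITUR.

Several ingredients come from earlier work. The application of Beckner's inequality to a windowed Fourier transform is due to Lieb~\cite{Lieb}. Mixed norms with Gaussian windows of varying real width appear in the Beckner--Janson flow~\cite{Janson,IV} and in the recent work of Qiu and Xiong~\cite{QX}. Averaging logarithms of norms against harmonic measure is the basic device of complex interpolation for families of spaces~\cite{CCRSW}, and Gaussians of complex width are familiar from Hardy-type uncertainty principles (see, e.g., \cite{KOR}). Our additional step is to compare mixed norms taken along different phase space directions by means of the Brascamp--Lieb inequality. To our knowledge the resulting classification is new.

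Section~\ref{S2} introduces the representation on the disc, and Section~\ref{S3} prepares the inequalities that we need. The generalized ITUR is proved in Section~\ref{S4}, where we also explain its geometry and state why it cannot extend below order $1/2$. Section~\ref{S5} contains applications and comparisons with (\ref{old}), and Section~\ref{S6} concludes. The counterexample for small orders is constructed in Appendix~A.

\section{Brief introduction to quadrature entropy powers}\label{S2}

\subsection{R\'{e}nyi entropy power}

We use natural logarithms and set $\hbar=1$. For a probability density function (PDF) $\mathcal F$ on $\R^D$, the R\'{e}nyi entropy and the entropy power~\cite{JDJ} are
\begin{equation}
\mathcal I_\alpha=\frac{1}{1-\alpha}\log\int\mathcal F^\alpha\,dx\,,\qquad
N_\alpha=\frac{\alpha^{1/(1-\alpha)}}{2\pi}\,e^{2\mathcal I_\alpha/D}\,,
\end{equation}
with the usual limit at $\alpha=\infty$. An isotropic Gaussian of variance $\sigma^2$ has $N_\alpha=\sigma^2$ for every $\alpha$.

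A state on $L^2(\R^D)$ is written as $\rho=\sum_j|\psi_j\rangle\langle\psi_j|$. We collect the components into an $\ell^2$-valued function $\psi=(\psi_j)$, and $\|\psi\|_q$ denotes the $L^q$ norm of $|\psi|=(\sum_j|\psi_j|^2)^{1/2}$. Let $\hat n$ be the total number operator, $U_\theta=e^{-i\theta\hat n}$ and $\psi_\theta=U_\theta\psi$. Then $|\psi_\theta|^2$ is the PDF of the quadrature
\[
X_\theta=X\cos\theta+P\sin\theta\,.
\]
In particular $\psi_{\pi/2}=\hat\psi$ is the unitary Fourier transform, and all norms of $\psi_\theta$ are $\pi$-periodic in $\theta$. The vacuum is $\Omega(x)=\pi^{-D/4}e^{-|x|^2/2}$.

\subsection{Representation on the unit disc}

To a point $\zeta=te^{2i\theta}$ with $0\leq t\leq1$ we attach the angle $\theta$, two conjugate orders, and two H\"{o}lder conjugate exponents:
\begin{equation}
\alpha=\frac1{1+t}\,,\qquad \beta=\frac1{1-t}\,,\qquad p=2\alpha\,,\qquad p'=2\beta\,. \label{param}
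\end{equation}

\begin{definition}
For a non-zero square integrable $\psi$ and $|\zeta|\leq1$, let
\begin{equation}
\Lambda_+(\zeta)=\log\frac{\|\psi_\theta\|_p}{\|\Omega\|_p}\,,\qquad
\Lambda_-(\zeta)=\log\frac{\|\psi_{\theta+\pi/2}\|_{p'}}{\|\Omega\|_{p'}}\,. \label{Lam}
\end{equation}
\end{definition}

Rescaling $\psi$ adds the same constant to both functions. For a normalized state they vanish at the origin, and elsewhere
\begin{equation}
\Lambda_+(\zeta)=\frac{Dt}{4}\log\big[2N_\alpha(X_\theta)\big]\,,\qquad
\Lambda_-(\zeta)=-\frac{Dt}{4}\log\big[2N_\beta(X_{\theta+\pi/2})\big]\,. \label{LamN}
\end{equation}
Thus (\ref{old}), together with its rotations, is the pointwise inequality $\Lambda_-\leq\Lambda_+$.

Both functions are lower semicontinuous in $(t,\theta)$. Indeed, $\|\psi_\theta\|_q$ is a supremum over test functions $\phi$ of the ratios $|\langle\phi,\psi_\theta\rangle|/\|\phi\|_{q'}$, which are continuous in $(1/q,\theta)$. Both are also bounded below. To see this, take a coherent state $\phi$ with $\langle\phi,\psi_j\rangle\neq0$ for some $j$. Since $U_\theta\phi$ is again coherent, H\"{o}lder's inequality gives $\|\psi_\theta\|_q\geq|\langle\phi,\psi_j\rangle|/\|\Omega\|_{q'}$. Integrals of $\Lambda_\pm$ against probability measures are therefore well defined in $(-\infty,\infty]$.

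\section{The underlying inequalities}\label{S3}

\subsection{The Beckner--Babenko inequality and squeezed windows}

\begin{theorem}[Babenko, Beckner~\cite{Babenko,Beckner}]
For $1\leq p\leq2$,
\begin{equation}
\|\hat f\|_{p'}\leq B_p\|f\|_p\,,\qquad B_p=\|\Omega\|_{p'}/\|\Omega\|_p\,. \label{beck}
\end{equation}
Translates and modulations of real Gaussians give equality.
\end{theorem}

The inequality extends to $\ell^2$-valued functions. One applies it to each component, and uses the triangle inequality in $L^{p'/2}$ and the reverse triangle inequality in $L^{p/2}$.

Let $K=\sum_{k=1}^D(\hat a_k^\dagger)^2$. For $|\zeta|<1$ consider the unnormalized squeezed vacuum
\begin{equation}
g_\zeta(y)=\big(e^{-\zeta K/2}\Omega\big)(y)=\frac{\pi^{-D/4}}{(1-\zeta)^{D/2}}\exp\Big(-\frac{1+\zeta}{1-\zeta}\,\frac{|y|^2}{2}\Big)\,.
\end{equation}
It is a holomorphic $L^2$-valued function of $\zeta$, and $U_\theta g_{te^{2i\theta}}=g_t$. For $z=(x,\xi)\in\R^{2D}$ let $W(z)=e^{i(\xi\cdot X-x\cdot P)}$, and define
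\begin{equation}
F_\zeta[\psi](z)=(2\pi)^{-D/2}\Big(\sum_j|\langle W(z)g_\zeta,\psi_j\rangle|^2\Big)^{1/2}.
\end{equation}
This function is jointly continuous in $(\zeta,z)$. It is the norm of a vector that is antiholomorphic in $\zeta$, so $\log F_\zeta[\psi](z)$ is subharmonic in $\zeta$ for each $z$.

Introduce the rotated coordinates $x_\theta=x\cos\theta+\xi\sin\theta$ and $\xi_\theta=x_{\theta+\pi/2}$. From $U_\theta W(x,\xi)U_\theta^\dagger=W(x_\theta,\xi_\theta)$ we get
\begin{equation}
F_{te^{2i\theta}}[\psi](x,\xi)=F_t[\psi_\theta](x_\theta,\xi_\theta)\,. \label{cov}
\end{equation}
For the vacuum, a Gaussian integration gives
\begin{equation}
F_t[\Omega](x,\xi)=(2\pi)^{-D/2}\exp\Big(-\frac{|x|^2}{2p}-\frac{|\xi|^2}{2p'}\Big)\,. \label{vac}
\end{equation}
Here the exponents are tied to the squeezing $t$ by (\ref{param}). With the same exponents we define two mixed norms,
\begin{equation}
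M_+(F)=\Big\|\,\|F\|_{L^{p'}(d\xi)}\Big\|_{L^p(dx)}\,,\qquad
M_-(F)=\Big\|\,\|F\|_{L^{p}(dx)}\Big\|_{L^{p'}(d\xi)}\,.
\end{equation}

\begin{lemma}\label{mixed}
For $0\leq t<1$,
\[
\Lambda_-(t)\leq\log M_-(F_t[\psi])\,,\qquad \log M_+(F_t[\psi])\leq\Lambda_+(t)\,.
\]
\end{lemma}

\noindent{\em Proof of Lemma~\ref{mixed}.}
For fixed $x$, the function $F_t[\psi](x,\cdot)$ is the modulus of the Fourier transform of $\psi\,g_t(\cdot-x)$. For fixed $\xi$, the function $F_t[\psi](\cdot,\xi)$ is the modulus of the inverse Fourier transform of $\hat\psi\,\hat g_t(\cdot-\xi)$. We apply (\ref{beck}) in each case and integrate over the fixed variable. This gives
\[
M_+(F_t[\psi])\leq B_p\|g_t\|_p\|\psi\|_p\,,\qquad
\|\hat g_t\|_{p'}\|\hat\psi\|_{p'}\leq B_p\,M_-(F_t[\psi])\,.
\]
Both are equalities for $\psi=\Omega$, and (\ref{vac}) shows that $M_\pm(F_t[\Omega])=1$. Hence $B_p\|g_t\|_p=1/\|\Omega\|_p$ and $\|\hat g_t\|_{p'}/B_p=1/\|\Omega\|_{p'}$, which proves the claim. $\square$

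\subsection{The Brascamp--Lieb inequality and entropies of projections}

Let $\cM$ be the set of bounded, compactly supported PDFs on $\R^{2D}$. For $\mu\in\cM$, let $\cH(\mu)$ be its Shannon entropy and $\cH_\theta(\mu)$ the Shannon entropy of its $x_\theta$-marginal. Both are finite. We put
\[
\Delta_\theta(\mu)=\cH_\theta(\mu)-\tfrac12\cH(\mu)\,.
\]
We shall use the Gibbs inequality in the form $\int\mu\log f+\cH(\mu)/q\leq\log\|f\|_q$. It holds in any dimension, with equality for $\mu\propto f^q$.

\begin{lemma}\label{gibbs}
Let $F$ be positive and continuous on $\R^{2D}$, and let $0\leq t<1$. Then
\begin{align}
\sup_{\mu\in\cM}\Big\{\int\mu\log F+\tfrac12\cH(\mu)+t\Delta_0(\mu)\Big\}&\leq\log M_+(F)\,, \label{g1}\\
\sup_{\mu\in\cM}\Big\{\int\mu\log F+\tfrac12\cH(\mu)-t\Delta_{\pi/2}(\mu)\Big\}&\geq\log M_-(F)\,. \label{g2}
\end{align}
\end{lemma}

\noindent{\em Proof of Lemma~\ref{gibbs}.}
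By (\ref{param}),
\[
\tfrac12\cH+t\Delta_0=\frac{\cH-\cH_0}{p'}+\frac{\cH_0}{p}\,,\qquad
\tfrac12\cH-t\Delta_{\pi/2}=\frac{\cH-\cH_{\pi/2}}{p}+\frac{\cH_{\pi/2}}{p'}\,.
\]
For (\ref{g1}), apply the Gibbs inequality with $q=p'$ to the conditional PDF of $\xi$ given $x$. Then apply it with $q=p$ to the $x$-marginal and the function $\|F(x,\cdot)\|_{p'}$.

For (\ref{g2}), let $\chi$ be the indicator function of a cube and $m(\xi)=\|(\chi F)(\cdot,\xi)\|_p$. Choose $\mu\propto F^pm^{p'-p}$ on the cube and $\mu=0$ outside it. The conditional PDF of $x$ is then proportional to $\chi F^p$, and the $\xi$-marginal is proportional to $m^{p'}$. Both Gibbs inequalities are equalities, so the expression in braces equals $\log M_-(\chi F)$. Finally let the cube increase to $\R^{2D}$. $\square$

Let $\Pi_\theta$ be the orthogonal projection of $\R^{2D}$ onto the $x_\theta$-coordinates. We need the following case of the geometric Brascamp--Lieb inequality of Ball and Barthe.

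\begin{theorem}[see~\cite{Barthe,BCCT}]
Suppose that $c_j>0$ and $\sum_{j=1}^nc_j\Pi_{\theta_j}=I$. Then, for any PDFs $f_j$ on $\R^D$,
\begin{equation}
\int_{\R^{2D}}\prod_{j=1}^nf_j(x_{\theta_j})^{c_j}\,dz\ \leq\ 1\,. \label{BL}
\end{equation}
\end{theorem}

\begin{lemma}\label{linear}
For every $\mu\in\cM$ there is a real-linear function $L_\mu:\C\to\R$ such that $L_\mu(e^{2i\theta})\leq\Delta_\theta(\mu)$ for all $\theta$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{linear}.}
In the coordinates $(x,\xi)$,
\[
\Pi_\theta=\frac12I+\frac12\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix}\otimes I_D\,.
\]
Suppose that $c_j>0$, $\sum_jc_je^{2i\theta_j}=0$ and $\sum_jc_j=2$. Then $\sum_jc_j\Pi_{\theta_j}=I$. Take the marginals of $\mu$ as the $f_j$ in (\ref{BL}). The Gibbs inequality yields the subadditivity $\cH\leq\sum_jc_j\cH_{\theta_j}$ (cf.~\cite{CC}), that is,
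\begin{equation}
\sum_jc_j\Delta_{\theta_j}\geq0\,. \label{sub}
\end{equation}
By homogeneity, (\ref{sub}) holds without the condition $\sum_jc_j=2$.

Now let $\sigma(\zeta)$ be the infimum of $\sum_jc_j\Delta_{\theta_j}$ over all finite representations $\zeta=\sum_jc_je^{2i\theta_j}$ with $c_j\geq0$. Adding the term $-\zeta$ to such a representation and using (\ref{sub}) gives $\sigma(te^{2i\theta})\geq-t\Delta_{\theta+\pi/2}$. So $\sigma$ is finite, and it is sublinear by construction. The Hahn--Banach theorem provides a linear $L_\mu\leq\sigma$, and $\sigma(e^{2i\theta})\leq\Delta_\theta$. $\square$

\subsection{Logarithmic potentials}

\begin{definition}
For compactly supported probability measures $\nu,\omega$ on $\C$, we write $\nu\prec\omega$ if
\begin{equation}
\int\log|\zeta-w|\,d\nu(\zeta)\ \leq\ \int\log|\zeta-w|\,d\omega(\zeta)\qquad\text{for all }w\in\C\,. \label{order}
\end{equation}
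\end{definition}

This is the balayage order of potential theory. When $\nu$ is a point mass, $\omega$ is called a Jensen measure for that point~\cite{Gamelin}. The next fact is standard, and we recall its short proof.

\begin{lemma}\label{pot}
Let $\nu\prec\omega$ be supported in the closed unit disc. Let $u$ be continuous and subharmonic in a larger concentric disc. Then $\int u\,d\nu\leq\int u\,d\omega$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{pot}.}
For $|w|>1$, the difference of the two sides of (\ref{order}) is a non-negative harmonic function of $w$. It extends harmonically to $w=\infty$ with value $0$, so it vanishes by the minimum principle. Expansion in $1/w$ gives $\int\zeta^kd\nu=\int\zeta^kd\omega$ for all $k\geq0$. Functions harmonic near the closed disc therefore have equal integrals against $\nu$ and $\omega$.

By the Riesz decomposition theorem~\cite{Ransford}, near the closed disc $u$ is the sum of a harmonic function and $\int\log|\zeta-w|\,dm(w)$. Here $m$ is a finite positive measure with compact support. It remains to integrate (\ref{order}) against $m$. $\square$

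\section{Information theoretic uncertainty relations for distributions of quadratures}\label{S4}

\subsection{Separation by subharmonic functions}

The three lemmas on norms and entropies combine into the following refinement of $\Lambda_-\leq\Lambda_+$.

\begin{theorem}\label{sep}
Suppose that one component of $\psi$ is a non-zero multiple of $\Omega$. For $\mu\in\cM$ set
\begin{equation}
u_\mu(\zeta)=\int\mu\log F_\zeta[\psi]\,dz+\tfrac12\cH(\mu)+L_\mu(\zeta)\,.
\end{equation}
Each $u_\mu$ is continuous and subharmonic in $|\zeta|<1$, and in this disc
\begin{equation}
\Lambda_-\ \leq\ \sup_{\mu\in\cM}u_\mu\ \leq\ \Lambda_+\,. \label{sandwich}
\end{equation}
\end{theorem}

\noindent{\em Proof of Theorem~\ref{sep}.}
By (\ref{cov}) and (\ref{vac}), the vacuum component makes $F_\zeta[\psi]$ strictly positive. Hence $\log F_\zeta[\psi](z)$ is jointly continuous, and it is subharmonic in $\zeta$. Since $\mu$ has compact support and $L_\mu$ is harmonic, the first assertion follows.

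Fix $\zeta=te^{2i\theta}$. Applying Lemma~\ref{linear} to $\zeta$ and to $-\zeta$ gives
\begin{equation}
-t\Delta_{\theta+\pi/2}(\mu)\ \leq\ L_\mu(\zeta)\ \leq\ t\Delta_\theta(\mu)\,. \label{twosided}
\end{equation}
Now pass to the coordinates $(x_\theta,\xi_\theta)$. This change preserves $\cM$ and $\cH$, turns $\Delta_\theta,\Delta_{\theta+\pi/2}$ into $\Delta_0,\Delta_{\pi/2}$, and turns $F_\zeta[\psi]$ into $F_t[\psi_\theta]$. Lemma~\ref{gibbs} and (\ref{twosided}) then give
\[
\log M_-(F_t[\psi_\theta])\ \leq\ \sup_\mu u_\mu(\zeta)\ \leq\ \log M_+(F_t[\psi_\theta])\,.
\]
Lemma~\ref{mixed}, applied to $\psi_\theta$, completes the proof. $\square$

The assumption on $\psi$ only keeps the logarithm continuous. It is removed in the next proof.

\subsection{Generalized ITUR}

\begin{theorem}\label{main}
Let $\nu$ and $\omega$ be Borel probability measures on the closed unit disc. The following statements are equivalent.
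\begin{enumerate}
\item[(a)] $\nu\prec\omega$.
\item[(b)] For every $D\geq1$ and every state on $L^2(\R^D)$,
\begin{equation}
\int\Lambda_-\,d\nu\ \leq\ \int\Lambda_+\,d\omega\,. \label{new}
\end{equation}
\end{enumerate}
Coherent states give equality in (\ref{new}).
\end{theorem}

In terms of entropy powers, and with $\hbar$ restored, (\ref{new}) reads
\begin{equation}
\int t\log\frac{2N_\alpha(X_\theta)}{\hbar}\,d\omega(\zeta)\ +\ \int t\log\frac{2N_\beta(X_{\theta+\pi/2})}{\hbar}\,d\nu(\zeta)\ \geq\ 0\,. \label{newN}
\end{equation}
Here $t,\theta,\alpha,\beta$ depend on $\zeta$ through (\ref{param}), and the integrands are $0$ at the origin. If the first integral is finite then so is the second. If it is $+\infty$, the relation imposes no condition. The choice $\nu=\omega=\delta_t$ gives (\ref{old}).

\medskip
\noindent{\em Proof of Theorem~\ref{main}.}
For coherent states $\Lambda_\pm\equiv0$, which gives the last assertion.

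{\em (a) implies (b).} Let $\psi$ be normalized, and fix $\varepsilon>0$ and $0<\lambda<1$. Adjoin the component $\varepsilon\Omega$ to $\psi$, and let $\Lambda_\pm^\varepsilon$ and $u_\mu$ refer to the enlarged function.

For every rational $c$, the open set $\{\sup_\mu u_\mu>c\}$ is covered by countably many of the open sets $\{u_\mu>c\}$. Hence there is a sequence $\mu_k$ with $\sup_ku_{\mu_k}=\sup_\mu u_\mu$ throughout the open disc. The functions $v_n=\max_{k\leq n}u_{\mu_k}$ are continuous and subharmonic. Lemma~\ref{pot} and (\ref{sandwich}) give
\[
\int v_n(\lambda\zeta)\,d\nu\ \leq\ \int v_n(\lambda\zeta)\,d\omega\ \leq\ \int\Lambda_+^\varepsilon(\lambda\zeta)\,d\omega\,.
\]
The sequence $v_n$ increases to a function that is at least $\Lambda_-^\varepsilon\geq\Lambda_-$. The triangle inequality gives $\Lambda_+^\varepsilon\leq\log(e^{\Lambda_+}+\varepsilon)$. Since $\Lambda_+$ is bounded below, this is at most $\Lambda_++O(\varepsilon)$, uniformly on the disc. Letting $n\to\infty$ by monotone convergence, and then $\varepsilon\to0$, we obtain
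\begin{equation}
\int\Lambda_-(\lambda\zeta)\,d\nu\ \leq\ \int\Lambda_+(\lambda\zeta)\,d\omega\,. \label{dil}
\end{equation}

It remains to let $\lambda\to1$. H\"{o}lder's inequality gives $\|\psi_\theta\|_{2/(1+\lambda t)}\leq\|\psi_\theta\|_{2/(1+t)}^\lambda$, and $\log\|\Omega\|_p$ is uniformly continuous for $1\leq p\leq2$. Therefore $\Lambda_+(\lambda\zeta)\leq\lambda\Lambda_+(\zeta)+o(1)$, uniformly in $\zeta$. On the left of (\ref{dil}) we use Fatou's lemma, since $\Lambda_-$ is lower semicontinuous and bounded below. This proves (\ref{new}).

{\em (b) implies (a).} Fix $w\in\C$ and $\varepsilon>0$. Take the function with the two components
\[
\psi_1=(K/D-\bar w)\,\Omega\,,\qquad \psi_2=\varepsilon\Omega\,.
\]
There is no need to normalize it, because (\ref{new}) is invariant under rescaling. The vector $K\Omega=(2|x|^2-D)\Omega$ has photon number $2$, so
\[
U_\theta\psi_1=\big[e^{-2i\theta}\big(2|x|^2/D-1\big)-\bar w\big]\,\Omega\,.
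\]

Let $q=2/(1+\tau)$ with $-1<\tau\leq1$. The ratio $\|\psi_\theta\|_q/\|\Omega\|_q$ is the $L^q$ norm of $|\psi_\theta|/\Omega$ with respect to the probability measure proportional to $\Omega^q\,dx$. Under this measure
\[
2|x|^2/D-1=\tau+(1+\tau)(Y-1)\,,
\]
where $DY$ is a $\chi^2$ variable with $D$ degrees of freedom. In particular $\mathbb E(Y-1)^2=2/D$.

The function $\Lambda_+(\zeta)$ uses $\tau=t$ and the angle $\theta$, while $\Lambda_-(\zeta)$ uses $\tau=-t$ and the angle $\theta+\pi/2$. In both cases the product of $\tau$ with the phase factor is $\bar\zeta$. Thus in both cases the modulus of the rotated function, divided by $\Omega$, differs by at most $2|Y-1|$ from
\[
m(\zeta)=\big(|\zeta-w|^2+\varepsilon^2\big)^{1/2}.
\]
Comparing the $L^p$ and $L^{p'}$ norms with the $L^2$ norm, we find
\[
e^{\Lambda_+(\zeta)}\leq m(\zeta)+\sqrt{8/D}\,,\qquad e^{\Lambda_-(\zeta)}\geq m(\zeta)-\sqrt{8/D}\,.
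\]
For $|\zeta|=1$, where $p'=\infty$, the second bound follows by evaluating at $x=0$.

Since $m\geq\varepsilon$, the limit $D\to\infty$ in (\ref{new}) gives $\int\log m\,d\nu\leq\int\log m\,d\omega$. Letting $\varepsilon\to0$ by monotone convergence yields (\ref{order}). $\square$

\subsection{Geometric interpretation of inequality (\ref{new})}

Let $G$ be any subdomain of the unit disc, let $\zeta_0\in G$, and let $\omega_G$ be the harmonic measure of $G$ seen from $\zeta_0$. This is the exit distribution of a planar Brownian motion started at $\zeta_0$. Since $\log|\zeta-w|$ is subharmonic, $\delta_{\zeta_0}\prec\omega_G$, and hence
\begin{equation}
\Lambda_-(\zeta_0)\ \leq\ \inf_{\omega\succ\delta_{\zeta_0}}\int\Lambda_+\,d\omega\ \leq\ \min\Big\{\Lambda_+(\zeta_0),\ \inf_G\int\Lambda_+\,d\omega_G\Big\}\,. \label{env}
\end{equation}
The infimum runs over measures on the closed unit disc. Relation (\ref{old}) bounds $\Lambda_-(\zeta_0)$ by the entropy at the single point $\zeta_0$. According to (\ref{env}), one may instead use the entropies along any curve surrounding $\zeta_0$. The new bound is never worse than the old one, and Section~\ref{S5c} shows that it can be strictly better.

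The words ``for every $D$'' in (b) matter. Take $\nu$ uniform on the circle $t=2/3$, so that $\beta=3$, and take $\omega=\delta_0$. Then (\ref{order}) fails at $w=0$, so (\ref{new}) fails in large dimensions. For $D=1$, however, Foschi's sharp Strichartz inequality~\cite{Foschi} is equivalent to $\int_0^\pi\|\psi_\theta\|_6^6\,d\theta\leq\pi\|\Omega\|_6^6$, by the change of time $\theta\mapsto\tan\theta$. This extends to mixed states by convexity, and it implies (\ref{new}) by Jensen's inequality.

\subsection{Orders below one half}

The definition of $\Lambda_+$ also makes sense for $t>1$, that is, for $\alpha<1/2$, and so does the order $\prec$. The implication from (a) to (b) nevertheless fails arbitrarily close to the unit circle.

\begin{theorem}\label{fail}
Let $T>1$ and $\eta>0$. There are a probability measure $\omega\succ\delta_0$ supported in $\big||\zeta|-T\big|<\eta$ and a normalized pure state on $L^2(\R^2)$ such that
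\[
\int\Lambda_+\,d\omega\ <\ 0\ =\ \Lambda_-(0)\,.
\]
\end{theorem}

The proof is given in Appendix~A. Thus the unit disc in Theorem~\ref{main} cannot be replaced by any larger concentric disc.

\section{Applications in Quantum Mechanics}\label{S5}

\subsection{Finitely many quadratures}

We first show that the conjugate relations (\ref{old}) exhaust what a finite number of homodyne settings can provide.

\begin{corollary}\label{finite}
Let $c_j>0$ and $\alpha_j\in[1/2,\infty]\setminus\{1\}$ for $j=1,\dots,n$. The relation
\[
\sum_{j=1}^nc_j\log\big[2N_{\alpha_j}(X_{\theta_j})\big]\geq0
\]
holds for all states in all dimensions if and only if it is a positive linear combination of logarithms of rotated copies of (\ref{old}).
\end{corollary}

\noindent{\em Proof of Corollary~\ref{finite}.}
Such combinations are clearly valid. For the converse, put $\tau_j=1/\alpha_j-1$ and place the mass $c_j/|\tau_j|$ at $\tau_je^{2i\theta_j}$. Assign it to $\omega$ if $\tau_j>0$ and to $\nu$ if $\tau_j<0$. Add mass at the origin to make the totals equal, and normalize. The given relation is now (\ref{newN}), so $\nu\prec\omega$.

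Away from the atoms, this says that
\[
\sum_b\big(\omega\{b\}-\nu\{b\}\big)\log|b-w|\geq0\,.
\]
Letting $w$ approach an atom $b$ gives $\omega\{b\}\leq\nu\{b\}$. The total masses agree, so $\nu=\omega$, which is the asserted pairing. $\square$

\subsection{Non-conjugate orders}

With a continuum of phases, sharp relations exist off the conjugate curve. For $0\leq k<1$ define the weighted geometric mean
\begin{equation}
\overline N_{\alpha,k}=\exp\Big[\frac1\pi\int_0^\pi\frac{1-k^2}{1-2k\cos2\theta+k^2}\,\log N_\alpha(X_\theta)\,d\theta\Big]\,.
\end{equation}

\begin{corollary}\label{poisson}
Let $1/2\leq\alpha<1<\beta$ with $1/\alpha+1/\beta>2$, and put $k=(1-1/\beta)/(1/\alpha-1)$. In every dimension, every state satisfies
\begin{equation}
\overline N_{\alpha,k}\,\big[N_\beta(P)\big]^k\ \geq\ (\hbar/2)^{1+k} \label{pois}
\end{equation}
whenever $\overline N_{\alpha,k}$ is finite. Moreover, for $1/2\leq\alpha<1$,
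\begin{equation}
\overline N_{\alpha,0}\ \geq\ \hbar/2\,. \label{avg}
\end{equation}
Coherent states give equality in both relations.
\end{corollary}

\noindent{\em Proof of Corollary~\ref{poisson}.}
Put $t=1/\alpha-1$. In (\ref{newN}) take $\nu=\delta_{kt}$, and let $\omega$ be the harmonic measure of the disc $|\zeta|<t$ seen from $kt$. Its density in $\theta$ is the Poisson kernel above. Division by $t$ gives (\ref{pois}). The choice $k=0$ gives (\ref{avg}). $\square$

As the orders approach the conjugate curve, $k\to1$ and the kernel concentrates at $\theta=0$. In this sense (\ref{pois}) continues (\ref{old}) into the non-conjugate region without losing sharpness.

We can compare (\ref{avg}) with the bound obtained from the method of~\cite{ZPV}. Monotonicity in the order and the Shannon ITUR give only
\begin{equation}
\overline N_{\alpha,0}\ \geq\ e\,\alpha^{1/(1-\alpha)}\,\hbar/2\,. \label{weak}
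\end{equation}
The prefactor is less than $1$ for all $\alpha<1$, and equals $e/4$ at $\alpha=1/2$.

No combination of the relations (\ref{old}) with monotonicity can do better than (\ref{weak}). To see this, formally assign the value $\mathcal I_\alpha(X_\theta)=(D/2)\log(\pi e)$ to all orders and angles. This assignment is monotone in the order and gives equality in (\ref{weak}). It also satisfies every relation (\ref{old}), because $(1+t)\log(1+t)-(1-t)\log(1-t)\leq2t$. The improvement in (\ref{avg}) therefore needs the additional information in Theorem~\ref{main}.

\subsection{Squeezed states with position--momentum correlations}\label{S5c}

Let each mode be in the pure Gaussian state with
\[
2\,\mathrm{Var}(X_\theta)=\cosh s+\sinh s\,\sin2\theta\,,\qquad 0<s\leq1\,.
\]
Given the position distribution, (\ref{old}) yields $2N_\beta(P)\geq1/\cosh s$.

Write $\zeta=te^{i\varphi}$. By (\ref{LamN}), $\Lambda_+=(D/4)\,t\,g(\varphi)$ with $g(\varphi)=\log(\cosh s+\sinh s\sin\varphi)$. On the positive real axis the Laplacian is
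\[
\nabla^2\Lambda_+=\frac{D}{4t}\big[g(0)+g''(0)\big]=\frac{D}{4t}\big[\log\cosh s-\tanh^2s\big]\,.
\]
This is negative. Indeed, with $y=\tanh^2s<0.6$ we have $\log\cosh s=-\frac12\log(1-y)<y$.

The mean of $\Lambda_+$ over a small circle around $t\in(0,1)$ is consequently less than $\Lambda_+(t)$. For each of these states and each $1<\beta<\infty$, the relation (\ref{env}) thus gives a strictly larger lower bound on $N_\beta(P)$ than (\ref{old}).

\section{Conclusions and Outlook}\label{S6}

We have determined all relations of the form (\ref{newN}) that hold in every dimension. They are described by a single condition, the ordering of two logarithmic potentials, and coherent states saturate each of them. The entropy power relation of~\cite{JDJ} is the case of two equal point masses. Finite collections of quadratures add nothing to it. Continuous collections give sharp relations with non-conjugate orders, and for a given state they can strictly improve the conjugate bound. The order $1/2$ is the exact limit of this description.

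Our results do not give the optimal constant for just two quadratures with non-conjugate orders, which was asked for in~\cite{ZPV,ZPSD}. Corollary~\ref{finite} shows only that, within its range of orders, the vacuum cannot supply that constant in all dimensions. We have also not determined which measures are admissible in a fixed dimension, or which remain admissible when orders below $1/2$ occur. The example based on the Strichartz inequality and Theorem~\ref{fail} show that both questions need a different criterion.

\appendix
\section{}

Here we prove Theorem~\ref{fail}. We expand $\Lambda_+$ around the vacuum, and then construct a measure against which the leading term is negative.

{\em The expansion.} Let $\ell\geq1$, and let $h$ be the real multiple of $\mathrm{Re}\,(x_1+ix_2)^\ell$ with $\|h\Omega\|_2=1$. Since $h$ is harmonic and homogeneous, $h\Omega$ has photon number $\ell$. For the state $\psi=(1+\varepsilon^2)^{-1/2}(1+\varepsilon h)\Omega$ we therefore have
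\[
\psi_\theta=(1+\varepsilon^2)^{-1/2}\big(1+\varepsilon e^{-i\ell\theta}h\big)\Omega\,.
\]
Under the probability measure proportional to $\Omega^p\,dx$, with $p=2/(1+t)$, the polynomial $h$ has mean $0$ and second moment $(1+t)^\ell$.

Uniformly for $0<p\leq2$ and all $v\in\C$,
\[
|1+v|^p=1+p\,\mathrm{Re}\,v+\frac{p^2}{4}|v|^2+\frac{p(p-2)}{4}\,\mathrm{Re}\,v^2+O(|v|^3)\,.
\]
This is Taylor's formula for $|v|\leq1/2$, and for $|v|\geq1/2$ every term is $O(|v|^3)$. It follows that, for fixed $\ell$ and uniformly for $\zeta$ in compact sets,
\begin{equation}
\Lambda_+(\zeta)=\frac{\varepsilon^2}{2}\Big[(1+t)^{\ell-1}\big(1-t\cos(\ell\arg\zeta)\big)-1\Big]+O(\varepsilon^3)\,. \label{exp}
\end{equation}
It suffices to find $\ell$ and $\omega\succ\delta_0$, with the required support, such that
\begin{equation}
\int(1+t)^{\ell-1}\big(1-t\cos(\ell\arg\zeta)\big)\,d\omega\ <\ 0\,. \label{goal}
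\end{equation}

{\em An auxiliary map.} Put $\gamma=1+1/T\in(1,2)$, and define
\[
\Phi(v)=|v|^{1/\gamma}\big(1-T\cos\arg v\big)\,,\qquad C(y)=\frac{1+y}{1-y}\,,\qquad f(y)=1-C(y)^\gamma\,,
\]
for $v\in\C$ and $|y|<1$, with $\Phi(0)=0$. The function $f$ is holomorphic. Since $|\gamma\arg C|<\pi$, it vanishes only at $y=0$.

The function $\Phi$ is smooth away from $0$ and homogeneous of degree $1/\gamma<1$. Hence $\Phi(v+1)-\Phi(v)$ is bounded, and
\[
\Phi(f)=|C|\big(1+T\cos(\gamma\arg C)\big)+O(1)\,.
\]
For $|\chi|<\pi/2$ we have
\[
\cos\gamma\chi\ \leq\ \cos\frac{\gamma\pi}{2}+\gamma\Big(\frac\pi2-|\chi|\Big)\ \leq\ -\sin\frac{\pi}{2T}+\pi\cos\chi\,.
\]
Consequently
\[
\Phi(f)\ \leq\ -c\,|C|+\pi T\,\mathrm{Re}\,C+O(1)\,,\qquad c=T\sin\frac{\pi}{2T}-1\,.
\]
The constant $c$ is positive because $T>1$. The mean of $\mathrm{Re}\,C$ over the circle $|y|=r$ equals $1$, whereas the mean of $|C|$ diverges as $r\to1$. We can therefore fix $r<1$ so that the mean of $\Phi(f)$ over $|y|=r$ is negative.

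{\em The measure.} Choose $y$ uniformly on $|y|=r$, and then choose $\zeta$ uniformly among the $\ell$ roots of $\zeta^\ell=T^\ell f(y)$. Let $\omega_\ell$ be the law of $\zeta$. By subharmonicity and $f(0)=0$,
\[
\int\log|\zeta-w|\,d\omega_\ell=\frac{1}{2\pi\ell}\int_0^{2\pi}\log\big|T^\ell f(re^{i\varphi})-w^\ell\big|\,d\varphi\ \geq\ \log|w|\,.
\]
Thus $\delta_0\prec\omega_\ell$.

On $|y|=r$ the function $|f|$ is bounded above and away from zero. As $\ell\to\infty$, we therefore have, uniformly in $y$,
\[
t=T|f|^{1/\ell}\to T\,,\qquad \Big(\frac{1+t}{1+T}\Big)^{\ell-1}\to|f|^{T/(1+T)}=|f|^{1/\gamma}\,.
\]
Also $\cos(\ell\arg\zeta)=\cos\arg f$. So the integral in (\ref{goal}), taken with $\omega=\omega_\ell$ and divided by $(1+T)^{\ell-1}$, converges to the negative mean of $\Phi(f)$.

For large $\ell$, the measure $\omega_\ell$ thus has the required support and satisfies (\ref{goal}). Fixing such an $\ell$ and taking $\varepsilon$ small in (\ref{exp}) proves the theorem. $\square$

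\end{document}
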